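\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Decay of the Maxwell field outside a Schwarzschild black hole:\\
a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Blue's decay estimates for the Maxwell
field on the Schwarzschild exterior: the rate $t^{-1}$ in stationary regions,
the rates for the null components towards null infinity, and the rate
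$(t+r_*)^{-1}$ up to the event horizon. The conformal energy is bounded in one
step, using a weighted energy that is a convex function of time. Pointwise decay
then follows by integrating the field equations along null rays. The proof uses
no light-cone localization, Hardy inequality, iteration of decay rates, or
spherical harmonic decomposition, and it needs fewer derivatives of the data.
\end{abstract}

\section{Introduction}

This paper concerns smooth real $2$-forms $F$ that solve the Maxwell equations
\begin{equation}\label{eMaxwell}
dF=0,\qquad d{*F}=0
\end{equation}
on the exterior $\R\times(2M,\infty)\times S^2$ of a Schwarzschild black hole,
with metric
\[
ds^2=-\mu\,dt^2+\mu^{-1}dr^2+r^2d\omega^2,\qquad \mu=1-2M/r .
\]
Let $\vec E$ and $\vec B$ be the electric and magnetic fields seen by the unit
static observer $\mu^{-1/2}\partial_t$. Our aim is an elementary proof of the
main theorem of Blue \cite{Blue}.

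\begin{theorem}[Decay in stationary regions]\label{tStat}
Given $2M<r_1<r_2<\infty$, there is a constant $C$ such that every solution of
\eqref{eMaxwell} satisfies
\[
|\vec E|+|\vec B|\le C(1+|t|)^{-1}\cH_1
\qquad\text{for all } t\in\R,\ r\in[r_1,r_2],\ \omega\in S^2 .
\]
\end{theorem}

The norm $\cH_1$ of the data at $t=0$ is defined in \eqref{eNorms}. It involves
three derivatives in the conformal energy and five in the conserved energy,
where \cite{Blue} has four and eight. The data need not have compact support or
vanish at the bifurcation sphere.

For the rest of the exterior we use the tortoise coordinate and the null
coordinates and vectors
\[
x=r-3M+2M\log\frac{r-2M}{M},\qquad u=t-x,\quad v=t+x,\qquad
L=\partial_t+\partial_x,\quad N=\partial_t-\partial_x .
\]
(In \cite{Blue}, $x,u,v$ are called $r_*,u_-,u_+$.) With $e_1,e_2$ an oriented
orthonormal frame on the unit sphere, put
\begin{gather*}
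F_+=\sum_A|F(L,r^{-1}e_A)|,\qquad F_-=\sum_A|F(\mu^{-1}N,r^{-1}e_A)|,\\
F_0=|F(L,\mu^{-1}N)|+2|F(r^{-1}e_1,r^{-1}e_2)| .
\end{gather*}
The same method gives the other decay theorem of \cite{Blue}, with a norm
$\cH_2$ that is again dominated by the one used there.

\begin{theorem}[Decay outside stationary regions]\label{tMoving}
There is a constant $C$ such that every solution of \eqref{eMaxwell} satisfies
the following for $t\ge0$. Where $x>1$,
\begin{align}
F_+&\le Cr^{-3/2}v^{-1}\cH_2,\nonumber\\
F_0&\le Cr^{-2}\bigg[\Big(\frac{v-|u|}{v(1+|u|)}\Big)^{1/2}
   +\mathbf 1_{\{t<x/2\}}\,v^{-1/2}\bigg]\cH_2,\label{eMiddle}\\
F_-&\le Cr^{-1}(1+|u|)^{-1}\cH_2,\nonumber
\end{align}
and $F_-\le Cr^{-1}(1+|u|)^{-3/2}\cH_2$ if also $u\le0$. Where $x\le0$ and $v>1$,
\[
F_++F_0+F_-\le Cv^{-1}\cH_2 .
\]
\end{theorem}

The second term in \eqref{eMiddle} is missing from the statement in
\cite[arXiv version]{Blue}, although it arises in the proof there. Without it
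the estimate is false for every choice of norm, because the first term vanishes
at $t=0$; see remark \ref{rEndpoint}.

The main difficulty is trapping at $r=3M$. The growth of the conformal energy is
bounded by a space-time integral of the middle component of $F$, and this
integral carries a factor of $t$. An ordinary Morawetz estimate \cite{Morawetz}
does not supply that factor. For scalar waves, Blue and Sterbenz \cite{BS}
obtained it on each spherical harmonic by multiplying the radial multiplier by
$t$, cutting it off inside the light cone, and absorbing the errors into the
conformal energy. Dafermos and Rodnianski \cite{DR} localized to dyadic time
intervals and iterated. Blue's proof adapts \cite{BS}. It treats the cut-off
errors and the zeroth-order term with Hardy inequalities, and then improves a
growing bound on the conformal energy in stages. Mokdad \cite{Mokdad} carried
that proof over to other spherically symmetric black holes.

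A different route to pointwise decay was given by Pasqualotto \cite{Pasq}, who
combines a Morawetz estimate, the $r^p$ hierarchy of \cite{DRrp}, and transport
equations. Integrated decay for the Maxwell field is proved in \cite{ST,ABB},
and pointwise decay is deduced from assumed integrated estimates in
\cite{Ghanem,MTT}. With stronger hypotheses on the data and longer arguments,
rates much faster than $t^{-1}$ are known \cite{MTT,Ma}. The present paper
claims no new rate.

Our proof obtains the factor of $t$ from the identity
\begin{equation}\label{eTaylor}
\int_0^t s\,\ddot Q(s)\,ds=\big[s\dot Q(s)-Q(s)\big]_{s=0}^{s=t} .
\end{equation}
Here $Q$ is, up to a lower-order term, the wave energy of the middle component
weighted by a convex function $G(x)$ of linear growth. Then $\dot Q$ is the
boundary term of a Morawetz estimate, and $\ddot Q\ge0$ is its bulk term. Both
$t\dot Q$ and $Q$ can grow linearly, but the growth cancels in the difference.
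Indeed, the difference is the energy of the vector field
$G\partial_t+tG'\partial_x$, whose null components are $O(1+|v|)$ and
$O(1+|u|)$. These are the square roots of the conformal weights. So the growth
of the conformal energy is bounded by a multiple of its own square root, and
the conformal energy is therefore bounded.

The pointwise estimates also become shorter. One pair of transport estimates,
integrated from $t=0$, serves in both the stationary and the far regions. Near
the horizon, one transport formula is used twice, first in $L^2$ and then in
$L^\infty$. No red-shift multiplier or Cauchy stability argument is needed.

Much of the framework is not new. The conformal energy for Maxwell fields is
from \cite{CK,Blue}. The trapping lemma, the reduction to the middle component,
and the use of null fluxes for pointwise bounds are from \cite{Blue}. The field
equations in null form go back to \cite{Price,FI}. Closing the estimate by
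absorption is as in \cite{BS}, where one angular derivative fewer is lost than
here. Our explicit multiplier is a variant of those in \cite{ABB,DHR}, and its
positivity is checked in the manner of \cite{DHR}. Differentiating a weighted
conserved density twice in time is the classical virial argument
\cite{Glassey}, and the boost $x\partial_t+t\partial_x$ is a known multiplier in
flat space (see, for example, \cite{WY}). The step I have not found in earlier
work is the use of \eqref{eTaylor} to control the trapping term.

Section \ref{sNotation} fixes notation, and section \ref{sEnergies} bounds the
conformal energy. Theorems \ref{tStat} and \ref{tMoving} are proved in sections
\ref{sStat} and \ref{sMoving}. The appendices contain two short computations.
The only facts used without proof are standard Sobolev inequalities and the
Poincar\'e inequality on $S^2$.

\section{Notation}\label{sNotation}

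We write $\jb{s}=(1+s^2)^{1/2}$. A prime denotes $d/dx$. Constants implied by
$\lesssim$ and $\approx$ depend only on $M$, on the number of derivatives, and,
in a stationary region, on that region. By time reversal it is enough to
consider $t\ge0$. The function $V=\mu/r^2$ satisfies
\begin{equation}\label{eV}
V'=-\frac2r\Big(1-\frac{3M}r\Big)V,\qquad
\int_x^\infty V(y)\,dy=\frac1{r(x)} .
\end{equation}

\subsection{Field components}

All angular operators and pointwise norms refer to the unit sphere. Define
$1$-forms $a,b$ on $S^2$ and an $\R^2$-valued function $\psi=(\rho,\sigma)$, all
depending on $(t,x)$, by
\[
a(e_A)=F(L,e_A),\qquad b(e_A)=F(N,e_A),\qquad
\rho=\frac{F(L,N)}{2V},\qquad \sigma=F(e_1,e_2).
\]
Then
\begin{equation}\label{eDictionary}
\begin{gathered}
|a|^2+|b|^2+2V|\psi|^2=2\mu r^2\big(|\vec E|^2+|\vec B|^2\big),\\
F_+\approx r^{-1}|a|,\qquad F_0\approx r^{-2}|\psi|,\qquad
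F_-\approx(\mu r)^{-1}|b| .
\end{gathered}
\end{equation}
For a $1$-form $\xi$ on $S^2$, let $\D_\pm\xi=(\pm\dv\xi,\curl\xi)$, and let
$\D_\pm^*$ be the $L^2(S^2)$ adjoints. As shown in appendix \ref{aEquations},
$\D_\pm\D_\pm^*=-\Delta$, and \eqref{eMaxwell} takes the form
\begin{equation}\label{eSystem}
L\psi=\D_+a,\qquad N\psi=\D_-b,\qquad
Na=-V\D_+^*\psi,\qquad Lb=-V\D_-^*\psi .
\end{equation}

\subsection{Norms and Lie derivatives}

Let $\Lie^I$ denote an ordered product of $|I|$ Lie derivatives along the three
standard rotation fields. For functions or $1$-forms on $S^2$, put
\[
(f,h)_k=\sum_{|I|\le k}\int_{S^2}\Lie^If\cdot\Lie^Ih,\qquad \|f\|_k^2=(f,f)_k ,
\]
and omit the index when $k=0$. The norm $\|\cdot\|_k$ is equivalent to the
$H^k(S^2)$ norm. We have
\begin{equation}\label{eSphere}
\sup_{S^2}|f|\lesssim\|f\|_2,\qquad \|f\|_1^2\lesssim\|f\|\,\|f\|_2 ,
\end{equation}
by the Sobolev inequality and by integration by parts, respectively. The
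operators $\D_\pm$ and $\D_\pm^*$ are of first order and commute with rotations,
so they are adjoint for every $(\cdot,\cdot)_k$. The fields $\Lie^IF$ and
$\Lie_{\partial_t}F$ also solve \eqref{eMaxwell}.

The energy and conformal energy of order $k$ are
\begin{align*}
E_k(t)&=\int_\R\Big(\|a\|_k^2+\|b\|_k^2+2V\|\psi\|_k^2\Big)dx,\\
\cE_k(t)&=\int_\R\Big(\jb v^2\|a\|_k^2+\jb u^2\|b\|_k^2
 +\big(\jb u^2+\jb v^2\big)V\|\psi\|_k^2\Big)dx .
\end{align*}
Let $\Sigma^-_v$ and $\Sigma^+_u$ be the ingoing and outgoing rays in the
half-plane $t\ge0$ on which $v$ and $u$, respectively, are constant. The
conformal flux is
\[
\cF_k=\sup_v\int_{\Sigma^-_v}\Big(\jb u^2\|b\|_k^2+\jb v^2V\|\psi\|_k^2\Big)|dx|
+\sup_u\int_{\Sigma^+_u}\Big(\jb v^2\|a\|_k^2+\jb u^2V\|\psi\|_k^2\Big)|dx| .
\]
The initial data are measured by
\[
\Lambda_k^2=\cE_k(0)+E_{k+2}(0),\qquad
S_\pm=\sup_{t=0,\ \pm x\ge0}r^{5/2}\big(|\vec E|+|\vec B|\big),\qquad
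Z^2=\int_{-\infty}^0V^{-1/2}\|b(0,x)\|_3^2\,dx ,
\]
and the norms in the theorems are
\begin{equation}\label{eNorms}
\cH_1=\Lambda_3+\cE_2[\Lie_{\partial_t}F](0)^{1/2},\qquad
\cH_2=\cH_1+\Lambda_4+S_++S_-+Z .
\end{equation}
Remark \ref{rData} compares them with those of \cite{Blue}. In each estimate we
may assume that the norms on the right are finite.

\section{Control of energies}\label{sEnergies}

\subsection{The effect of trapping}

The growth of the conformal energy is governed by
\[
J_k(t)=\int_0^t\!\!\int_\R s\,\frac Vr\,\|\psi(s,x)\|_k^2\,dx\,ds .
\]

\begin{lemma}[Trapping lemma]\label{lTrap}
For $t\ge0$,
\[
E_k(t)\le E_k(0),\qquad \cE_k(t)\lesssim\cE_k(0)+J_k(t),\qquad
\cF_k\lesssim\cE_k(0)+J_k(\infty).
\]
In particular, $J_k(t)\lesssim t^2E_k(0)$, and $\cE_k$ is bounded on bounded
time intervals.
\end{lemma}

\begin{proof}
For weights $f=f(v)$ and $h=h(u)$, the equations \eqref{eSystem} give
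\begin{equation}\label{eDiv}
N\big(f\|a\|_k^2+hV\|\psi\|_k^2\big)+L\big(h\|b\|_k^2+fV\|\psi\|_k^2\big)
=\big(N(hV)+L(fV)\big)\|\psi\|_k^2 ,
\end{equation}
since $Nf=Lh=0$ and the angular terms cancel by adjointness. If $f=h=1$, the
right side vanishes. If $f=\jb v^2$ and $h=\jb u^2$, then by \eqref{eV} the
coefficient on the right is
\[
4t(2V+xV')=8t\,\frac Vr\Big[r-x\Big(1-\frac{3M}r\Big)\Big].
\]
The bracket is $x/2+O(1)$ as $x\to-\infty$ and $-2M\log r+O(1)$ as
$x\to+\infty$. It is therefore bounded above.

Integrate \eqref{eDiv} over the trapezoid $\{(s,y):0\le s\le t,\ |y|\le R-s\}$,
discard the non-negative fluxes through its null sides, and let $R\to\infty$.
This gives the first two estimates. For the third, integrate over the triangle
with vertices $(0,x-t)$, $(0,x+t)$ and $(t,x)$. The fluxes through its null
sides have twice the integrands in $\cF_k$, and the vertex $(t,x)$ is arbitrary.
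\end{proof}

\subsection{Spin reduction and convexity}

By \eqref{eSystem}, the middle component solves the wave equation
\begin{equation}\label{eWave}
\psi_{tt}-\psi_{xx}=V\Delta\psi .
\end{equation}
Also, $L\psi$ and $N\psi$ have mean zero on every sphere, so the mean of $\psi$
is a constant (the charge). Since $\int\jb x^2V\,dx=\infty$, this constant is
zero when $\cE_0(0)<\infty$. The Poincar\'e inequality on $S^2$ then gives
\begin{equation}\label{ePoincare}
\|\nabla\psi\|^2\ge2\|\psi\|^2 .
\end{equation}

We use the weights
\[
g=1-\frac{9M^2}{r^2},\qquad G(x)=\int_0^xg(y)\,dy .
\]
The function $g$ is bounded, $g'=18M^2V/r>0$, and $g',g'',g'''$ are $O(V)$.
Two further properties matter. The first is
\begin{equation}\label{ePositive}
-gV'\ge0,\qquad -gV'-\frac14g'''\ge\frac V{32r},
\end{equation}
which is checked in appendix \ref{aPositive}. The second is that $xg-G$ is
bounded, because its derivative $xg'$ is integrable. Hence
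\begin{equation}\label{eCancel}
G+tg=vg+O(1),\qquad G-tg=-ug+O(1).
\end{equation}
(For the more familiar choice $g=1-3M/r$, this would fail by a logarithm.)

\begin{lemma}[Convexity lemma]\label{lConvex}
If $\Lambda_0<\infty$, then for $t\ge0$,
\[
J_0(t)\lesssim E_2(0)^{1/2}\big(\cE_0(0)+\cE_0(t)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eSphere}, the Cauchy--Schwarz inequality, and $E_2(t)\le E_2(0)$,
\begin{equation}\label{eHalf}
\int_\R\Big(\jb v\|a\|_1^2+\jb u\|b\|_1^2
 +\big(\jb u+\jb v\big)V\|\psi\|_1^2\Big)dx
\lesssim E_2(0)^{1/2}\cE_0(t)^{1/2}.
\end{equation}
The energy and momentum densities of \eqref{eWave} are
\[
e=\tfrac14\big(\|L\psi\|^2+\|N\psi\|^2\big)+\tfrac12V\|\nabla\psi\|^2,\qquad
j=(\psi_t,\psi_x)=\tfrac14\big(\|L\psi\|^2-\|N\psi\|^2\big).
\]
Pairing \eqref{eWave} with $\psi_t$, $\psi_x$ and $\psi$ gives
\begin{align*}
\partial_te&=\partial_xj,\\
\partial_tj&=\partial_x\big(e-V\|\nabla\psi\|^2\big)+\tfrac12V'\|\nabla\psi\|^2,\\
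\partial_t(\psi,\psi_t)&=\tfrac12\partial_x^2\|\psi\|^2
 +\|\psi_t\|^2-\|\psi_x\|^2-V\|\nabla\psi\|^2 .
\end{align*}
Define
\[
Q(t)=\int_\R\Big(Ge-\tfrac14g'\|\psi\|^2\Big)dx .
\]
Integrating by parts in $x$, we find
\begin{align*}
\dot Q&=-\int_\R\Big(gj+\tfrac12g'(\psi,\psi_t)\Big)dx,\\
\ddot Q&=\int_\R\Big(g'\|\psi_x\|^2-\tfrac12gV'\|\nabla\psi\|^2
 -\tfrac14g'''\|\psi\|^2\Big)dx .
\end{align*}
To justify this, note that $\|L\psi\|\lesssim\|a\|_1$ and
$\|N\psi\|\lesssim\|b\|_1$. Every density and flux in the computation is
$O(\jb xe+V\|\psi\|^2)$, and so, by \eqref{eHalf} and lemma \ref{lTrap}, is
bounded in $L^1(dx)$ on bounded time intervals. The time-integrated boundary
terms at $x=\pm R$ therefore tend to zero along a sequence $R\to\infty$. Thus
$Q$ and $\dot Q$ are locally Lipschitz, with the stated derivatives.

By \eqref{ePoincare} and \eqref{ePositive},
$\ddot Q\ge\frac1{32}\int r^{-1}V\|\psi\|^2dx$. So \eqref{eTaylor} gives
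\begin{equation}\label{eJ}
J_0(t)\le32\big[s\dot Q(s)-Q(s)\big]_{s=0}^{s=t}.
\end{equation}
It remains to bound
\[
Q-t\dot Q=\frac14\int_\R\Big((G+tg)\|L\psi\|^2+(G-tg)\|N\psi\|^2
+2GV\|\nabla\psi\|^2-g'\|\psi\|^2+2tg'(\psi,\psi_t)\Big)dx .
\]
By \eqref{eCancel} and $|G|\lesssim|x|\le|u|+|v|$, the first four terms are
controlled by the left side of \eqref{eHalf}. Since $g'\lesssim V^{1/2}$ and
$t\le|u|+|v|$, the last is bounded by a multiple of
\[
\Big(\int_\R\|\psi_t\|^2dx\Big)^{1/2}\Big(\int_\R t^2V\|\psi\|^2dx\Big)^{1/2}
\lesssim E_1(0)^{1/2}\cE_0(t)^{1/2}.
\]
Hence $|Q-t\dot Q|\lesssim E_2(0)^{1/2}\cE_0(t)^{1/2}$ for all $t\ge0$. Insert
this in \eqref{eJ}.
\end{proof}

\begin{lemma}[Conformal energy bound]\label{lConf}
For $k\ge0$ and $t\ge0$, $\ \cE_k(t)+\cF_k\lesssim\Lambda_k^2$.
\end{lemma}

\begin{proof}
Lemmas \ref{lTrap} and \ref{lConvex} give
$J_0(t)\lesssim\Lambda_0\big(\Lambda_0^2+J_0(t)\big)^{1/2}$. Since $J_0(t)$ is
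finite, $J_0(t)\lesssim\Lambda_0^2$ uniformly in $t$. Applying this to
$\Lie^IF$ for $|I|\le k$ and summing gives $J_k(\infty)\lesssim\Lambda_k^2$. Now
use lemma \ref{lTrap} again.
\end{proof}

In particular, the energy in a stationary region is
$O(\jb t^{-2}\Lambda_0^2)$.

\section{Pointwise decay in stationary regions}\label{sStat}

The extreme components are estimated at every point of the exterior at once.

\begin{lemma}[Transport estimates]\label{lTransport}
For $t\ge0$ and $x\in\R$, pointwise on $S^2$,
\begin{align}
|a(t,x)-a(0,v)|&\lesssim r(x)^{-1/2}\jb v^{-1}\Lambda_3,\label{eTa}\\
|b(t,x)-b(0,-u)|&\lesssim r(-u)^{-1/2}\jb u^{-1}\Lambda_3,\label{eTb}
\end{align}
and
\begin{equation}\label{eGlobal}
|a|\lesssim\jb v^{-1}\cH_1,\qquad |b|\lesssim\jb u^{-1}\cH_1 .
\end{equation}
\end{lemma}

\begin{proof}
Integrate $Na=-V\D_+^*\psi$ along $\Sigma_v^-$ from $(0,v)$ to $(t,x)$. By
\eqref{eSphere} and the Cauchy--Schwarz inequality,
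\[
|a(t,x)-a(0,v)|\lesssim\int_x^vV(y)\|\psi(v-y,y)\|_3\,dy
\le\Big(\int_x^\infty V\,dy\Big)^{1/2}\jb v^{-1}\cF_3^{1/2}.
\]
With \eqref{eV} and lemma \ref{lConf}, this is \eqref{eTa}. The same argument
for $Lb=-V\D_-^*\psi$ along $\Sigma_u^+$, where $y$ runs from $-u$ to $x$, gives
\eqref{eTb}.

By \eqref{eSystem}, $a_x=a_t+V\D_+^*\psi$ and $b_x=-b_t-V\D_-^*\psi$. So at
$t=0$ the Sobolev inequality on $\R$ gives
\[
\sup_x\jb x^2\big(\|a\|_2^2+\|b\|_2^2\big)
\lesssim\int_\R\jb x^2\big(\|a\|_2^2+\|b\|_2^2+\|a_x\|_2^2+\|b_x\|_2^2\big)dx
\lesssim\cH_1^2 .
\]
Together with \eqref{eTa} and \eqref{eTb}, this proves \eqref{eGlobal}.
\end{proof}

\begin{proof}[Proof of theorem \ref{tStat}]
Choose $X\ge1$ so that $|x|\le X$ for $r\in[r_1,r_2]$. For $|x|\le X$ we have
$V\approx1$ and $\jb u\approx\jb v\approx\jb t$, so \eqref{eGlobal} gives
$|a|+|b|\lesssim\jb t^{-1}\cH_1$. Since $2\psi_x=\D_+a-\D_-b$, the Sobolev
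inequality on $[-X,X]$ and lemma \ref{lConf} give, for $|x|\le X$,
\begin{equation}\label{ePsiLocal}
\|\psi(t,x)\|_k^2\lesssim
\int_{-X}^X\big(\|\psi\|_k^2+\|a\|_{k+1}^2+\|b\|_{k+1}^2\big)(t,y)\,dy
\lesssim\jb t^{-2}\Lambda_{k+1}^2 .
\end{equation}
Taking $k=2$ gives $|\psi|\lesssim\jb t^{-1}\Lambda_3$. The theorem now follows
from \eqref{eDictionary}.
\end{proof}

\section{Decay outside stationary regions}\label{sMoving}

By \eqref{eDictionary}, theorem \ref{tMoving} follows from the next two lemmas.

\begin{lemma}[Decay for $x>1$]\label{lFar}
Let $A=\cH_1+S_+$. For $t\ge0$ and $x>1$,
\[
|a|\lesssim r^{-1/2}v^{-1}A,\qquad |b|\lesssim\jb u^{-1}A,\qquad
|\psi|\lesssim\bigg[\Big(\frac{v-|u|}{v(1+|u|)}\Big)^{1/2}
+\mathbf 1_{\{t<x/2\}}\,v^{-1/2}\bigg]A .
\]
If also $u\le0$, then $|b|\lesssim\jb u^{-3/2}A$.
\end{lemma}

\begin{proof}
For $y\ge0$ we have $r(y)\approx\jb y$, and \eqref{eDictionary} gives
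\[
|a(0,y)|+|b(0,y)|\lesssim\jb y^{-3/2}S_+,\qquad
|\psi(0,y)|\lesssim\jb y^{-1/2}S_+ .
\]
Since $v\ge x>1$, the bounds on $a$ and $b$ follow from lemma \ref{lTransport}.

For $\psi$, integrate $N\psi=\D_-b$ along $\Sigma_v^-$ from $(t,x)$ to the point
$P$, where $P=(v,0)$ if $u\ge0$ and $P=(0,v)$ if $u<0$. In both cases the
absolute value of the retarded time increases from $|u|$ to $v$ along the
segment. Thus
\[
|\psi(t,x)-\psi(P)|\lesssim
\Big(\int_{|u|}^v\frac{ds}{(1+s)^2}\Big)^{1/2}\cF_3^{1/2}
\lesssim\Big(\frac{v-|u|}{v(1+|u|)}\Big)^{1/2}\Lambda_3 .
\]
If $u\ge0$, then $|\psi(P)|\lesssim v^{-1}\Lambda_3$ by \eqref{ePsiLocal}. This
is dominated by the last expression, because $v-|u|=2x>2$ and $1+|u|\le v$. If
$u<0$, then $|\psi(P)|\lesssim v^{-1/2}S_+$. When $t\ge x/2$ this also needs no
separate term, because $1+|u|\le3t=\frac32(v-|u|)$.
\end{proof}

\begin{lemma}[Decay for $x\le0$]\label{lNear}
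For $x\le0$ and $v>1$,
\[
|a|\lesssim v^{-1}\cH_1,\qquad
|\psi|+V^{-1}|b|\lesssim v^{-1}(\Lambda_4+Z+S_-).
\]
\end{lemma}

\begin{proof}
The bound on $a$ is contained in \eqref{eGlobal}. For the rest, we work in the
whole quadrant $t\ge0$, $x\le0$, and allow every $v\in\R$. Write
$f[v,x]=f(v-x,x)$, so that the quadrant is $x\le m:=\min(v,0)$. With
$\kappa=1/(4M)$, the formula for $x$ gives $V\approx e^{2\kappa x}$ there. Put
\[
A=\Lambda_4+Z,\qquad w(v)=\jb v^{-1}+e^{-\kappa v/2}.
\]
For $s\ge0$ we have $\jb{v-2s}^{-1}\lesssim\jb s\jb v^{-1}$, and hence
$w(v-2s)\lesssim e^{\kappa s}w(v)$. Integrating $Lb=-V\D_-^*\psi$ from $t=0$
gives
\begin{equation}\label{eDuhamel}
b[v,x]=b(0,2x-v)-\int_0^{v-x}V(x-s)\,\D_-^*\psi[v-2s,x-s]\,ds .
\end{equation}

\emph{Step 1: $b$ in $L^2$.} Multiply \eqref{eDuhamel} by $V(x)^{-1/2}$, apply
$\|\cdot\|_3$, and take the $L^2$ norm over $x\le m$. In the first term,
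substitute $y=2x-v\le0$, for which
$V(x)^{-1}\approx e^{-\kappa v}V(y)^{-1/2}$. In the second, use
\[
V(x)^{-1/2}V(x-s)\approx e^{-\kappa s}V(x-s)^{1/2},
\]
Minkowski's inequality, and the flux of $\psi$ through $\Sigma^-_{v-2s}$. The
result is
\begin{equation}\label{eStepOne}
\Big(\int_{-\infty}^mV^{-1}\|b[v,x]\|_3^2\,dx\Big)^{1/2}
\lesssim e^{-\kappa v/2}Z
+\int_0^\infty e^{-\kappa s}\frac{\cF_4^{1/2}}{\jb{v-2s}}\,ds
\lesssim w(v)A .
\end{equation}

\emph{Step 2: $\psi$ in $L^\infty$.} We first check that
$\|\psi[v,m]\|_3\lesssim w(v)\Lambda_4$. For $v\ge0$ this is \eqref{ePsiLocal}
at $x=0$. For $v<0$ we have $w(v)\ge1$, and $2\psi_x=\D_+a-\D_-b$ gives
\[
\|\psi(0,v)\|_3\lesssim\|\psi(0,0)\|_3
+\int_{-\infty}^0\big(\|a\|_4+\|b\|_4\big)(0,y)\,dy\lesssim\Lambda_4 ,
\]
by \eqref{ePsiLocal} and the weight $\jb y^2$ in $\cE_4(0)$. Next,
$N\|\psi\|_3^2=2(\D_-^*\psi,b)_3$. Integrating along $\Sigma_v^-$ and using
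\eqref{eStepOne}, we get for all $x\le m$
\begin{equation}\label{eStepTwo}
\|\psi[v,x]\|_3^2\lesssim w(v)^2\Lambda_4^2
+\int_{-\infty}^m\big(V^{1/2}\|\psi\|_4\cdot V^{-1/2}\|b\|_3\big)[v,y]\,dy
\lesssim w(v)^2\Lambda_4^2+\frac{\cF_4^{1/2}}{\jb v}\,w(v)A
\lesssim w(v)^2A^2 .
\end{equation}

\emph{Step 3: $b$ in $L^\infty$.} By \eqref{eDictionary},
$|b(0,y)|\lesssim e^{\kappa y}S_-$ for $y\le0$. Also
$|\D_-^*\psi|\lesssim\|\psi\|_3$. Inserting these bounds and \eqref{eStepTwo}
in \eqref{eDuhamel},
\[
V^{-1}|b[v,x]|\lesssim e^{-\kappa v}S_-
+A\int_0^\infty e^{-2\kappa s}w(v-2s)\,ds
\lesssim e^{-\kappa v}S_-+w(v)A .
\]
For $v>1$, both $e^{-\kappa v}$ and $w(v)$ are $O(v^{-1})$. This estimate and
\eqref{eStepTwo} therefore prove the lemma.
\end{proof}

\begin{remark}[The extra term in \eqref{eMiddle}]\label{rEndpoint}
For any $f\in C_c^\infty(\R)$, the data $\rho=f(x)\cos\theta$, $\sigma=0$,
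$a=b=-\frac12f'(x)\nabla\cos\theta$ satisfy the constraint
$2\psi_x=\D_+a-\D_-b$. So $F_0$ need not vanish at $t=0$, $x>1$, whereas $v-|u|$
does. Some correction to the bound printed in \cite{Blue} is thus unavoidable.
If $\sup_{t=0}r^3F_0$ is added to the norm, then $\psi(P)=O(v^{-1})$ in both
cases in the proof of lemma \ref{lFar}, and the printed bound holds for all
$t\ge1$.
\end{remark}

\begin{remark}[The initial data]\label{rData}
In the notation of \cite{Blue}, $E_0=4E_T$ and $\cE_0=4(E_T+E_K)$. With
$\mathbb T$ the set consisting of $\partial_t$ and the rotations,
\[
\cH_1^2\lesssim\sum_{k\le3}E_K[\Lie_{\mathbb T}^kF](0)
+\sum_{k\le5}E_T[\Lie_{\mathbb T}^kF](0),\qquad
\Lambda_4^2\lesssim\sum_{k\le4}E_K[\Lie_{\mathbb T}^kF](0)
+\sum_{k\le6}E_T[\Lie_{\mathbb T}^kF](0).
\]
The sums in \cite{Blue} run to $4$ and $8$. The quantity $S_+$ is the supremum
used there in the far region.

On $t=0$, the measure $rV^{1/2}dx$ is radial arc length, and
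$V^{-1/2}b=rF(\mu^{-1/2}N,\cdot)$. The static orthonormal frame extends smoothly
along this slice to the bifurcation sphere. Hence $Z$, and by the Sobolev
inequality also $S_-$, is bounded by the $H^3$ norm of $(\vec E,\vec B)$ on the
compact collar $2M\le r\le3M$. This is the third-order non-degenerate energy
that \cite{Blue} requires near the bifurcation sphere.

In particular, both theorems apply if, at $t=0$, the orthonormal components of
$\Lie_{\mathbb T}^kF$ for $k\le6$ are bounded and are $O(r^{-5/2-\epsilon})$ for
some $\epsilon>0$.
\end{remark}

\appendix

\section{The Maxwell equations in null form}\label{aEquations}

Let $\Omega$ and $\star$ be the area form and Hodge star of $S^2$, so that
$d\xi=(\curl\xi)\Omega$, $\curl{\star\xi}=\dv\xi$ and $\star\star\xi=-\xi$ for
$1$-forms $\xi$. With $p=(a+b)/2$ and $q=(a-b)/2$,
\[
F=V\rho\,dx\wedge dt+dt\wedge p+dx\wedge q+\sigma\,\Omega .
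\]
The metric is $r^2\big(V(-dt^2+dx^2)+d\omega^2\big)$, and the Hodge star on
$2$-forms is conformally invariant. So, up to an overall sign, $*F$ is obtained
by replacing $(\rho,\sigma,p,q)$ with $(-\sigma,\rho,\star q,\star p)$. The
equations $dF=0$ and $d{*F}=0$ are then, respectively,
\begin{align*}
\sigma_t&=\curl p,&\sigma_x&=\curl q,&q_t-p_x&=V\nabla\rho,\\
\rho_t&=\dv q,&\rho_x&=\dv p,&p_t-q_x&=V{\star\nabla\sigma}.
\end{align*}
Integration by parts on $S^2$ gives
$\D_\pm^*\psi=\mp\nabla\rho-\star\nabla\sigma$, and so
$\D_\pm\D_\pm^*=-\Delta$. Sums and differences of the six equations give
\eqref{eSystem}.

\section{Positivity of the multiplier}\label{aPositive}

The inequalities \eqref{ePositive} are invariant under scaling, so take $3M=1$.
Put $z=1/r\in(0,\frac32)$. Then $V=z^2-\frac23z^3$, $\ d/dx=-V\,d/dz$, and
$g=1-z^2$. Hence
\[
-gV'=2z(1-z)^2(1+z)V\ge0,
\]
and
\[
g'=2zV,\qquad g''=-2\big(3z^2-\tfrac83z^3\big)V,\qquad
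g'''=\tfrac43z^3\big(18-35z+16z^2\big)V .
\]
Therefore
\begin{align*}
-gV'-\tfrac14g'''
&=\frac{zV}3\big(6-6z-24z^2+41z^3-16z^4\big)\\
&=\frac{zV}{96}\Big((3-2z)(4z-3)^2(16z+7)+6z+3\Big)\ \ge\ \frac{zV}{32}.
\end{align*}

\begin{thebibliography}{99}

\bibitem{ABB} L.~Andersson, T.~B\"ackdahl, and P.~Blue.
Decay of solutions to the Maxwell equation on the Schwarzschild background.
\emph{Classical Quantum Gravity} 33 (2016). arXiv:1501.04641.

\bibitem{Blue} P.~Blue.
Decay of the Maxwell field on the Schwarzschild manifold.
\emph{J. Hyperbolic Differ. Equ.} 5 (2008), 807--856. arXiv:0710.4102.

\bibitem{BS} P.~Blue and J.~Sterbenz.
Uniform decay of local energy and the semi-linear wave equation on Schwarzschild
space. \emph{Comm. Math. Phys.} 268 (2006). arXiv:math/0510315.

\bibitem{CK} D.~Christodoulou and S.~Klainerman.
Asymptotic properties of linear field equations in Minkowski space.
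\emph{Comm. Pure Appl. Math.} 43 (1990).

\bibitem{DHR} M.~Dafermos, G.~Holzegel, and I.~Rodnianski.
The linear stability of the Schwarzschild solution to gravitational
perturbations. \emph{Acta Math.} 222 (2019). arXiv:1601.06467.

\bibitem{DR} M.~Dafermos and I.~Rodnianski.
The red-shift effect and radiation decay on black hole spacetimes.
\emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{DRrp} M.~Dafermos and I.~Rodnianski.
A new physical-space approach to decay for the wave equation with applications
to black hole spacetimes. In \emph{XVIth International Congress on Mathematical
Physics}. World Scientific, 2010.

\bibitem{FI} E.~D. Fackerell and J.~R. Ipser.
Weak electromagnetic fields around a rotating black hole.
\emph{Phys. Rev. D} 5 (1972).

\bibitem{Ghanem} S.~Ghanem.
On uniform decay of the Maxwell fields on black hole space-times.
arXiv:1409.8040.

\bibitem{Glassey} R.~T. Glassey.
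On the blowing up of solutions to the Cauchy problem for nonlinear
Schr\"odinger equations. \emph{J. Math. Phys.} 18 (1977).

\bibitem{Ma} S.~Ma.
Almost Price's law in Schwarzschild and decay estimates in Kerr for Maxwell
field. arXiv:2005.12492.

\bibitem{MTT} J.~Metcalfe, D.~Tataru, and M.~Tohaneanu.
Pointwise decay for the Maxwell field on black hole space-times.
\emph{Adv. Math.} 316 (2017). arXiv:1411.3693.

\bibitem{Mokdad} M.~Mokdad.
Decay of Maxwell fields on Reissner--Nordstr{\o}m--de Sitter black holes.
arXiv:1704.06441.

\bibitem{Morawetz} C.~S. Morawetz.
Time decay for the nonlinear Klein--Gordon equation.
\emph{Proc. Roy. Soc. London Ser. A} 306 (1968).

\bibitem{Pasq} F.~Pasqualotto.
The spin $\pm1$ Teukolsky equations and the Maxwell system on Schwarzschild.
\emph{Ann. Henri Poincar\'e} 20 (2019). arXiv:1612.07244.

\bibitem{Price} R.~H. Price.
Nonspherical perturbations of relativistic gravitational collapse. II.
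Integer-spin, zero-rest-mass fields. \emph{Phys. Rev. D} 5 (1972).

\bibitem{ST} J.~Sterbenz and D.~Tataru.
Local energy decay for Maxwell fields part I: Spherically symmetric black-hole
backgrounds. \emph{Int. Math. Res. Not.} (2015). arXiv:1305.5261.

\bibitem{WY} D.~Wei and S.~Yang.
Asymptotic decay for defocusing semilinear wave equations in $\R^{1+1}$.
arXiv:2003.12264.

\end{thebibliography}

\end{document}
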